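\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sD}{\overline\Delta}
\newcommand{\sg}{\overline\nabla}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\pM}{\partial M}

\title[A short proof for the free-surface Euler equations]
{A short proof of well-posedness for the free-surface Euler equations
with or without surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

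\begin{document}

\begin{abstract}
We give a short proof of the theorems of Coutand and Shkoller on local
existence and uniqueness for a rotational ideal liquid with a free surface,
both with surface tension and, under the Taylor sign condition, without it.
The Lagrangian flow is recovered from the mean curvature of the surface by an
ordinary differential equation. The curvature is advanced by a linear wave
equation whose coefficients are frozen on short time steps. Neither the data
nor the equations are smoothed, and one construction covers both cases.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem statement and background}
Let $\Omega\subset\R^d$, $d=2$ or $3$, be a bounded connected open set lying on
one side of its boundary $\Gamma$, and let $\sigma\ge0$. An ideal liquid that
initially fills $\Omega$ and is surrounded by vacuum moves according to
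\begin{subequations}\label{euler}
\begin{alignat}{2}
u_t+u\cdot\nabla u+\nabla p&=0 &\quad&\text{in }\Omega(t),\\
\dv u&=0&&\text{in }\Omega(t),\\
p&=\sigma\kappa&&\text{on }\Gamma(t)=\partial\Omega(t),\\
\Gamma(t)\text{ moves}&\text{ with }u,&&\label{kin}\\
(u,\Omega(t))&=(u_0,\Omega)&&\text{at }t=0.
\end{alignat}
\end{subequations}
Here $n$ is the outward unit normal and $\kappa$ is the sum of the principal
curvatures, positive on a sphere. When $\sigma=0$ one imposes the Taylor sign
condition
\begin{equation}\label{taylor}
\nabla p\cdot n<0\quad\text{on $\Gamma$ at $t=0$},
\end{equation}
where the initial pressure solves $\Delta p=-\tr(\nabla u_0)^2$, $p|_\Gamma=0$.
Without this condition the problem can be ill-posed \cite{Eb}.

Irrotational flows with large data were treated by Wu \cite{Wu1,Wu2} for
$\sigma=0$ and by Beyer \& G\"unther \cite{BG} for the capillary drop. With
vorticity and $\sigma=0$, Christodoulou \& Lindblad \cite{CL} found a priori
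estimates, and Lindblad \cite{Li} constructed solutions by Nash--Moser
iteration. Schweizer \cite{Sc} studied $\sigma>0$ under restrictions on the
data. Coutand \& Shkoller \cite{CS} settled both cases for general data. They
smooth the transport velocity tangentially and, when $\sigma>0$, add a boundary
viscosity and penalize the pressure. Each case has its own approximate problem,
which is solved for smoother data and then estimated uniformly.

Shatah \& Zeng \cite{SZ1} showed that the curvature obeys a wave equation along
the flow, and derived a priori estimates from it. In \cite{SZ2} they solved
interface problems by an Eulerian iteration on the curvature and the vorticity.
For $\sigma=0$ the regularity has since been lowered to $H^r$, $r>d/2+1$
\cite{WZZZ,IPTT}; see also \cite{AKOT}. The construction of Ifrim, Pineau,
Tataru \& Taylor \cite{IPTT} alternates an Euler step with a carefully designed
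regularization, and obtains rough solutions as limits of smooth ones. Our
purpose is to prove the theorems of \cite{CS} with as little machinery as
possible.

\subsection{Main results}
A hypersurface is of class $H^k$ if it is locally the graph of an $H^k$
function. Condition \eqref{kin} means that $\Omega(t)$ is the image of $\Omega$
under the flow of $u$. As in the Lagrangian formulation of \cite{CS}, this flow
is understood to be a Lipschitz family of $C^1$ embeddings of $\overline\Omega$.
We always assume $\dv u_0=0$.

\begin{theorem}[Positive surface tension]\label{thm1}
Let $\sigma>0$, let $\Gamma$ be of class $H^{5.5}$, and let
$u_0\in H^{4.5}(\Omega)$. For some $T>0$, problem \eqref{euler} has exactly one
solution with $u\in L^\infty(0,T;H^{4.5}(\Omega(t)))$,
$p\in L^\infty(0,T;H^4(\Omega(t)))$ and $\Gamma(t)$ of class $H^{5.5}$.
\end{theorem}

\begin{theorem}[Zero surface tension]\label{thm2}
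Let $\sigma=0$, let $\Gamma$ be of class $H^3$, and let $u_0\in H^3(\Omega)$
satisfy \eqref{taylor}. For some $T>0$, problem \eqref{euler} has exactly one
solution with $u\in L^\infty(0,T;H^3(\Omega(t)))$,
$p\in L^\infty(0,T;H^{3.5}(\Omega(t)))$ and $\Gamma(t)$ of class $H^3$.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{CS}, except that for $\sigma>0$
uniqueness is asserted there only for data with one more derivative. We use no
result of \cite{CS} and no other result on free boundary problems.
\end{remark}

\subsection{Lagrangian representation}
To treat the two cases together, set
\[
(s,k,\ell)=\begin{cases}(3,\,3,\,7/2)&\text{if }\sigma=0,\\
(9/2,\,11/2,\,4)&\text{if }\sigma>0.\end{cases}
\]
These are the regularities of the velocity, the surface and the pressure. In
Section~\ref{s:graph} we fix a smooth bounded domain $M$ and a diffeomorphism
$\eta_0:\overline M\to\overline\Omega$ of class $H^{k+1/2}$. For an embedding
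$\eta$ of $\overline M$, write $\nabla_\eta f=[\nabla(f\circ\eta^{-1})]\circ\eta$,
and define $\dv_\eta$, $\curl_\eta$, $\Delta_\eta$ in the same way. Let
$\kappa(\eta)$ be the curvature of $\eta(\pM)$, viewed as a function on $\pM$.
With $v=u\circ\eta$, $q=p\circ\eta$ and $v_0=u_0\circ\eta_0$, the system
\eqref{euler} reads
\begin{equation}\label{lag}
\begin{gathered}
\eta_t=v,\qquad v_t=-\nabla_\eta q,\qquad \dv_\eta v=0\quad\text{in }M,\\
q=\sigma\kappa(\eta)\quad\text{on }\pM,\qquad (\eta,v)|_{t=0}=(\eta_0,v_0).
\end{gathered}
\end{equation}

\begin{theorem}\label{thm3}
Under the hypotheses of Theorem \ref{thm1} or \ref{thm2}, problem \eqref{lag}
has a solution on some interval $[0,T]$, on which $\eta$ and $v$ are bounded in
$H^s(M)$, $p$ is bounded in $H^\ell(\Omega(t))$, and $\Gamma(t)$ is bounded in
$H^k$. If $\sigma=0$, the Taylor sign condition holds uniformly on $[0,T]$. If
$\sigma>0$, then also
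\begin{equation}\label{timeder}
\sup_{[0,T]}\Big(\sum_{j=0}^3\|\partial_t^jv\|_{H^{4.5-1.5j}}
+\sum_{j=0}^2\|\partial_t^jq\|_{H^{4-1.5j}}\Big)\le\mathcal M_0,
\end{equation}
where $\mathcal M_0$ is a polynomial in $\|u_0\|_{H^{4.5}}$ whose coefficients
depend on $\Omega$ and $\sigma$.
\end{theorem}

\subsection{General methodology and outline of the paper}

\subsubsection{The flow as a function of its curvature}
The Cauchy invariants and the divergence are constant along an Euler flow.
Together with one scalar function $m$ on the boundary, they determine $v$. We
take for $m$ the time derivative of the curvature, plus a lower-order term. This
choice recovers $v\in H^s$ from $\eta\in H^s$ with no loss of derivatives. Hence,
once $m$ is given, $\eta_t=v$ is an ordinary differential equation in $H^s$.

\subsubsection{The frozen $\tau$-problem}
The condition $p=\sigma\kappa$ amounts to an equation $\kappa_{tt}+A\kappa=R$,
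where $A$ has order $1$ if $\sigma=0$ and order $3$ if $\sigma>0$. We freeze $A$
and $R$ on time steps of length $\tau$, and couple the resulting linear equation
to the ordinary differential equation for $\eta$.

Two observations give estimates independent of $\tau$. First, the unknown of the
frozen equation is \emph{exactly} the curvature of the approximate surface. It
therefore supplies the regularity of the surface that $\eta$ lacks, and this
bounds $R$. Second, in Lagrangian variables $A$ is a Lipschitz function of $\eta$
and $v$, so each change of step multiplies the energy by $1+O(\tau)$. This
replaces the commutator estimates and the energy estimates for differentiated
problems.

\subsubsection{Relation to earlier work}
The wave equation for $\kappa$ and its energy are due to Shatah \& Zeng
\cite{SZ1}. The idea of using the curvature, modified by a large lower-order
term, as a coordinate comes from \cite{SZ2}. These two papers are the closest to
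ours. Viewing the Lagrangian flow as an ordinary differential equation goes back
to Ebin \& Marsden \cite{EM}, the Cauchy invariants were used for free surfaces
in \cite{KTV}, and freezing coefficients in time is Kato's device \cite{Ka}. What
we add is Proposition~\ref{p:T} and the scheme \eqref{scheme} built on it. Our
uniqueness proof adapts the relative energy of Fischer \& Hensel \cite{FH} when
$\sigma>0$, and uses a variant of the distance functional of \cite{IPTT} when
$\sigma=0$.

\medskip\noindent{\bf Outline.}
Section~\ref{s:prelim} collects standard estimates. Section~\ref{s:T} recovers
the velocity, and Section~\ref{s:wave} derives the wave equation. Existence is
proved in Section~\ref{s:exist} and uniqueness in Section~\ref{s:uniq}.

\subsection{Notation}
The norms of $H^r(M)$ and $H^r(\pM)$ are $\|\cdot\|_r$ and $|\cdot|_r$. We write
$\Omega_\eta=\eta(M)$ and $\Gamma_\eta=\eta(\pM)$. The gradient and the
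Laplace--Beltrami operator of $\Gamma_\eta$ are $\sg$ and $\sD$, and $f_H$ is the
harmonic extension of $f$ to $\Omega_\eta$. Functions and operators on
$\Gamma_\eta$ are pulled back to $\pM$ by $\eta$ without change of name. Repeated
indices are summed, and $(\nabla\eta^Tv)_i=v\cdot\partial_i\eta$. A prime denotes
the derivative with respect to $\eta$.

\section{Standard estimates and the geometry of the surface}\label{s:prelim}

\subsection{Sobolev spaces and elliptic estimates}
Let $X$ be $\overline M$ or $\pM$. We use four standard facts.

\smallskip\noindent{\bf (S1)} \cite{BH}
Multiplication maps $H^{r_1}\times H^{r_2}$ continuously to $H^r$ if
$r\le\min(r_1,r_2)$, $r_1+r_2>0$ and $r_1+r_2-r>\frac12\dim X$ (with $r\ge0$ if
$X=\overline M$). For $r>\frac12\dim X$, smooth functions act smoothly on $H^r$
by composition.

\smallskip\noindent{\bf (S2)} \cite{IKT}
Let $\varphi$ be a $C^1$ diffeomorphism of class $H^\gamma$, with
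$\gamma>\frac12\dim X+1$. Then $\varphi^{-1}\in H^\gamma$, and composition with
$\varphi$ is an isomorphism of $H^r$ for $0\le r\le\gamma$. The bounds depend
only on the $H^\gamma$ norm of $\varphi$ and the $C^1$ norm of $\varphi^{-1}$.

\smallskip\noindent{\bf (S3)}
Let $g$ be a Riemannian metric of class $H^\gamma$ on $X$. If $X=\pM$ and
$\gamma\ge3/2$, then $1-\Delta_g:H^r\to H^{r-2}$ is an isomorphism for
$1\le r\le\gamma+1$. If $X=\overline M$ and $\gamma\ge2$, let $2\le r\le\gamma+1$
and let $\varphi\in H^1$ solve $\Delta_g\varphi=f\in H^{r-2}$ with Dirichlet data
in $H^{r-1/2}$ or Neumann data in $H^{r-3/2}$. Then $\varphi\in H^r$, with the
corresponding estimate. By interpolation, harmonic extension maps $H^{r-1/2}$ to
$H^r$ for $1\le r\le\gamma+1$. The constants depend on the ellipticity of $g$
and, polynomially, on its $H^\gamma$ norm.

For smooth $g$ this is in \cite[Ch.~5]{Ta}. The usual freezing of coefficients
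extends it to $g\in H^\gamma$, because
$\|bf\|_{H^t}\le C\|b\|_{L^\infty}\|f\|_{H^t}+C\|b\|_{H^\gamma}\|f\|_{H^{t-\epsilon}}$
for $0<t\le\gamma$ and some $\epsilon>0$.

\smallskip\noindent{\bf (S4)} \cite[Ch.~5, \S9]{Ta}
Let $P$ be the Leray projection of the smooth domain $M$, that is, the orthogonal
projection in $L^2(M;\R^d)$ whose kernel is $\nabla H^1(M)$. If $r\ge1$,
$\alpha\in L^2$ and $\curl\alpha\in H^{r-1}$, then $P\alpha\in H^r$ and
$\|P\alpha\|_r\le C(\|\curl\alpha\|_{r-1}+\|\alpha\|_0)$.

\subsection{Graph coordinates}\label{s:graph}
Choose a smooth vector field transversal to $\Gamma$, and a smooth domain $M$
whose boundary is sufficiently $C^1$-close to $\Gamma$. After rescaling, the flow
of the field gives smooth coordinates $(x,z)\in\pM\times(-3,3)$ near $\Gamma$ in
which $M=\{z<0\}$ and $\Omega=\{z<h_0(x)\}$, with $h_0\in H^k(\pM)$ and
$\sup|h_0|<1/4$.

Fix a smooth $\chi$ with $\chi(z)=1$ for $z\ge-1/2$, $\chi(z)=0$ for $z\le-2$, and
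$0\le\chi'\le1$. Let $|D|$ be the square root of minus the Laplacian of $\pM$.
For $h\in H^k(\pM)$ with $\sup|h|<1/4$, put
\[
\zeta_h(x,z)=\big(x,\;z+\chi(z)\,e^{\epsilon z|D|}h(x)\big),\qquad z\le0,
\]
and let $\zeta_h$ be the identity on the rest of $M$. The Poisson semigroup gains
half a derivative and is a contraction on $L^\infty$. So the $z$-derivative of the
last component is at least $3/4-C\epsilon|h|_k$. For small $\epsilon$, therefore,
$\zeta_h$ is a diffeomorphism of class $H^{k+1/2}$ from $\overline M$ onto the
closure of the domain bounded by $\{z=h\}$, with bounds depending only on $|h|_k$.

We take $\eta_0=\zeta_{h_0}$. Its normal and curvature satisfy
$n_0\in H^{k-1}(\pM)$ and $\kappa_0\in H^{k-2}(\pM)$. Let $\cU$ be a closed ball
about $\eta_0$ in $H^s(M;\R^d)$, which will be shrunk once more in
Section~\ref{s:T}. Since $H^s\subset C^1$, we may assume that every $\eta\in\cU$ is
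an embedding and that $\Gamma_\eta=\{z=h(x)\}$ with $\sup|h|<1/4$. Moreover
$\eta(x,0)=(\varphi(x),h(\varphi(x)))$, where $\varphi$ is an $H^{s-1/2}$
diffeomorphism of $\pM$ close to the identity in $C^1$. By (S2),
$|h|_{s-1/2}\le C$.

\subsection{The curvature}
In local coordinates on $\pM$, $\kappa(\eta)$ is a sum of terms
$Q(\partial\eta)\partial^2\eta$ with $Q$ smooth. By (S1), it is a smooth map from
$\cU$ to $H^{s-5/2}(\pM)$. For $r=2$ and $r=s$, its derivative $\kappa'(\eta)$ is a
bounded operator from $H^r(M)$ to $H^{r-5/2}(\pM)$ that depends smoothly on
$\eta\in\cU$. The classical formula for the variation of the mean curvature is
\begin{equation}\label{var}
\kappa'(\eta)w=-n\cdot\sD w-2\,\sg n:\sg w
=-\sD(w\cdot n)-|\sg n|^2\,w\cdot n+w\cdot\sg\kappa .
\end{equation}
By density it holds for all $\eta\in\cU$ and $w\in H^2(M)$. Taking $w$ constant
gives
\begin{equation}\label{jacobi}
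\sD n=\sg\kappa-|\sg n|^2n .
\end{equation}

\begin{definition}
For $\rho>0$, let $\cS_\rho$ be the set of \emph{states} $(\eta,v)$ with
$\eta\in\cU$, $\|v\|_s\le\rho$ and $|\kappa(\eta)|_{k-2}\le\rho$. Constants that
depend on $\rho$ are written $C_\rho$.
\end{definition}

\begin{lemma}\label{l:geom}
If $(\eta,v)\in\cS_\rho$, then $|h|_k\le C_\rho$.
\end{lemma}

\begin{proof}
We read \eqref{jacobi} in the graph coordinate $x$. There $\kappa\in H^{k-2}$ by
(S2), and $\partial h$ is a smooth function of $(x,h,n)$. If $\sigma=0$, then
$h\in H^{5/2}$ and $\sg n\in H^{1/2}\subset L^4$. So $\sD n\in L^2$, and (S3) gives
$n\in H^2$, $h\in H^3$. If $\sigma>0$, then $h\in H^4$ and $\sD n\in H^2$, so
$n\in H^4$, $h\in H^5$. Now $\sD n\in H^{5/2}$, so $n\in H^{9/2}$, $h\in H^{11/2}$.
\end{proof}

For a state in $\cS_\rho$ we may thus use $\zeta_h$ as a second system of
coordinates. In it, (S3) applies on $\Omega_\eta$ with $\gamma=k-1/2$, and
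$n\in H^{k-1}(\Gamma_\eta)$. By (S2), the Sobolev norms defined through $\zeta_h$
and through $\eta$ are equivalent up to order $s$ in the domain, and up to order
$s-1/2$ on the boundary.

\subsection{The pressure}
Given a state, not necessarily divergence-free, put $u=v\circ\eta^{-1}$ and solve
\begin{equation}\label{press}
\Delta p=-\tr(\nabla u)^2\ \text{ in }\Omega_\eta,\qquad
p=\sigma\kappa\ \text{ on }\Gamma_\eta .
\end{equation}
Set $q=p\circ\eta$ and $F(\eta,v)=-\nabla_\eta q$. When $\sigma=0$, let
$a=-\partial_np$ be the Taylor coefficient, and let $a_0>0$ be its value at
$(\eta_0,v_0)$.

\begin{lemma}\label{l:press}
{\rm(i)} On $\cS_\rho$ we have $\|p\|_{H^\ell(\Omega_\eta)}+\|F\|_{5/2}\le C_\rho$.

{\rm(ii)} The set $\cS_\rho$ is compact in $H^2\times H^2$. For this topology,
$F:\cS_\rho\to H^2$ is continuous.

{\rm(iii)} If $\sigma=0$, any two states in $\cS_\rho$ satisfy
\[
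\|q_1-q_2\|_3+|a_1-a_2|_{3/2}\le C_\rho\big(\|\eta_1-\eta_2\|_3+\|v_1-v_2\|_2\big).
\]
\end{lemma}

\begin{proof}
Write $p=\sigma\kappa_H+\pi$, where $\pi$ vanishes on $\Gamma_\eta$ and
$\Delta\pi\in H^{s-1}$. By Lemma~\ref{l:geom} and (S3), $\pi\in H^{7/2}$ if
$\sigma=0$, while $\pi\in H^{11/2}$ and $\kappa_H\in H^4$ if $\sigma>0$. This
proves (i).

Any sequence in $\cS_\rho$ has a subsequence converging weakly in
$H^s\times H^s$, hence strongly in $H^{s-1/4}\times H^{s-1/4}$. The curvatures then
converge in $H^{1/4}$ by (S1), so the limit lies in $\cS_\rho$. The functions $q$
are bounded in $H^3$, and each of their weak limits solves the Dirichlet problem
of the limit state. So the fields $F$ converge in $L^2$, and by (i) in $H^2$. This
proves (ii).

For (iii), subtract the equations $\Delta_\eta q=-\tr(\nabla_\eta v)^2$, use
$H^2\cdot H^1\subset H^1$ on the right side, and apply (S3) with $\gamma=2$, $r=3$.
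\end{proof}

\section{Recovering the velocity from the curvature}\label{s:T}

For a constant $\lambda\ge1$, let $Kv=\lambda\,n_0\cdot v|_{\pM}$. This operator is
bounded from $H^s(M)$ to $H^{k-2}(\pM)$. Define
\[
\cT(\eta)v=\big(P(\nabla\eta^Tv),\ [\dv_\eta v],\ \kappa'(\eta)v+Kv\big),
\]
where $[\,\cdot\,]$ denotes the class modulo constants, and let
\[
Y^r=PH^r(M)\times\big(H^{r-1}(M)/\R\big)\times H^{r-5/2}(\pM).
\]
The components $\partial_iv\cdot\partial_j\eta-\partial_jv\cdot\partial_i\eta$ of
$\curl(\nabla\eta^Tv)$ contain no second derivatives of $\eta$. Hence, by (S1) and
(S4), $\cT(\eta):H^r\to Y^r$ is bounded for $r=2$ and $r=s$, and is a smooth
function of $\eta\in\cU$ with bounded derivative.

\begin{proposition}\label{p:T}
If $\lambda$ is large and $\cU$ is then taken small, $\cT(\eta):H^r\to Y^r$ is an
isomorphism for $r=2$, $r=s$ and all $\eta\in\cU$. Its inverse is bounded and
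Lipschitz on $\cU$.
\end{proposition}

\begin{proof}
Invertibility is an open condition, so it suffices to treat $\eta=\eta_0$. In this
proof all geometric quantities refer to $\eta_0$.

\smallskip\noindent{\bf Step 1. Prescribing the normal component.}
Let $\cT_0v=(P(\nabla\eta_0^Tv),[\dv_{\eta_0}v],v\cdot n)$. We claim that
\begin{equation}\label{T0}
\cT_0:H^r\to PH^r\times(H^{r-1}/\R)\times H^{r-1/2}(\pM)
\end{equation}
is an isomorphism for $1\le r\le k-1/2$. Since $\nabla\eta_0\in H^{k-1/2}$, the
fields $v\in H^r$ with $P(\nabla\eta_0^Tv)=\beta$ are exactly
$v=(\nabla\eta_0^T)^{-1}\beta+\nabla_{\eta_0}\varphi$ with $\varphi\in H^{r+1}$. The
other two components of $\cT_0v$ prescribe the Neumann data of $\varphi$, and
prescribe $\Delta_{\eta_0}\varphi$ up to a constant. Exactly one constant makes this
problem solvable, and (S3) gives $\varphi\in H^{r+1}$. The claim follows. In
particular, if $v\in H^1$ and $\cT_0v$ lies in the target of \eqref{T0}, then
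$v\in H^r$.

\smallskip\noindent{\bf Step 2. The case $r=2$.}
By \eqref{var},
\begin{equation}\label{B0}
\kappa'(\eta_0)v+Kv=(\lambda-\sD)(v\cdot n)+\cC v,\qquad
\cC v=v\cdot\sg\kappa-|\sg n|^2\,v\cdot n .
\end{equation}
The coefficients of $\cC$ lie in $H^{k-3}\subset L^2$, so $\cC$ is bounded from
$H^2(M)$ to $L^2(\pM)$. Applying $(\lambda-\sD)^{-1}$ to the third component turns
$\cT(\eta_0)$ into $\cT_0+(0,0,(\lambda-\sD)^{-1}\cC)$. By interpolation,
$(\lambda-\sD)^{-1}:L^2\to H^{3/2}$ has norm $O(\lambda^{-1/4})$. So $\cT(\eta_0)$ is
invertible for $r=2$ once $\lambda$ is large.

\smallskip\noindent{\bf Step 3. The case $r=s$.}
It remains to show that $v\in H^2$ and $\cT(\eta_0)v\in Y^s$ imply $v\in H^s$.

Let $\sigma>0$. Then $\cC v\in H^{3/2}$, so \eqref{B0} gives $v\cdot n\in H^{7/2}$,
and Step~1 gives $v\in H^4$. Now $\cC v\in H^2$, so $v\cdot n\in H^4$ and
$v\in H^{9/2}$.

Let $\sigma=0$. The same argument gives $v\cdot n\in H^2$ and $v\in H^{5/2}$. Let $Z$
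be a smooth vector field on $\overline M$ tangent to $\pM$, and let
$w=Zv\in H^{3/2}$. By hypothesis $\dv_{\eta_0}v$ and $\curl_{\eta_0}v$ lie in $H^2$.
Also $[Z,\nabla_{\eta_0}]v\in H^{3/2}\cdot H^{3/2}\subset H^1$. Hence
$\dv_{\eta_0}w$ and $\curl_{\eta_0}w$ lie in $H^1$, and
$P(\nabla\eta_0^Tw)\in H^2$ by (S4).

On $\pM$, the functions $v$, $n$ and the metric lie in $H^2$. The first form of
\eqref{var} and $H^1\cdot H^1\subset H^{1/2}$ show that $n\cdot\sD v\in H^{1/2}$. Now
\[
\sD(n\cdot w)=Z(n\cdot\sD v)-Zn\cdot\sD v+n\cdot[\sD,Z]v+2\,\sg n:\sg w+w\cdot\sD n .
\]
The first term on the right is in $H^{-1/2}$, and the others are in
$H^1\cdot L^2\subset H^{-1/2}$. So $n\cdot w\in H^{3/2}$, and Step~1 gives
$w\in H^2(M)$. Since $Z$ is arbitrary, $v|_{\pM}\in H^{5/2}$. Finally
$\Delta_{\eta_0}v\in H^1$, because it consists of first derivatives of
$\dv_{\eta_0}v$ and $\curl_{\eta_0}v$. By (S3), $v\in H^3$.
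\end{proof}

From now on $\lambda$ and $\cU$ are fixed. They depend only on $\Omega$ and on
which of the two cases we are in.

\section{The wave equation for the curvature}\label{s:wave}

For a state $(\eta,v)\in\cS_\rho$, put
\[
W(\eta,v)=\kappa'(\eta)F+KF+\kappa''(\eta)[v,v].
\]
By Lemma~\ref{l:press}(ii) and (S1), $W:\cS_\rho\to H^{-1/2}(\pM)$ is continuous. We
have
\begin{equation}\label{key}
\cT(\eta)F+(\cT'(\eta)v)v=(0,0,W).
\end{equation}
Indeed, the first component is $P\nabla(-q+\frac12|v|^2)=0$, and the second is the
class of $-\Delta_\eta q-\tr(\nabla_\eta v)^2=0$.

\subsection{The leading part of $W$}
On $\Gamma_\eta$ define the operators
\[
Lf=\partial_nf_H+\int_{\Gamma_\eta}f\,dS,\qquad
G=\begin{cases}a&\text{if }\sigma=0,\\ \sigma(1-\sD)&\text{if }\sigma>0,\end{cases}
\qquad A=GL .
\]

\begin{proposition}\label{p:R}
The remainder $R(\eta,v)=W+A\kappa$ satisfies $|R|_{s-5/2}\le C_\rho$ on $\cS_\rho$.
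\end{proposition}

\begin{proof}
In this proof, membership in a space includes a bound by $C_\rho$. The terms $KF$
and $\kappa''(\eta)[v,v]$ lie in $H^{s-5/2}$. Since $p=\sigma\kappa$ on $\Gamma_\eta$,
formula \eqref{var} gives
\[
\kappa'(\eta)F=\sD\partial_np+|\sg n|^2\partial_np-\sigma|\sg\kappa|^2 .
\]
The last two terms lie in $H^{s-5/2}$ by Lemmas~\ref{l:geom} and \ref{l:press}. So we
must show that $\sD\partial_np+A\kappa\in H^{s-5/2}$.

\smallskip\noindent{\bf Step 1. The case $\sigma>0$.}
With $p=\sigma\kappa_H+\pi$ and $\pi\in H^{11/2}$ as before,
\[
\sD\partial_np+A\kappa=\sigma L\kappa+\sD\partial_n\pi\in H^2 .
\]

\noindent{\bf Step 2. The case $\sigma=0$.}
We must show that $\sD a-a\,\partial_n\kappa_H\in H^{1/2}$. Work in $\Omega_\eta$, and
put $f=\Delta p$, $N=n_H$, $Y=(\nabla^2p)N$ and $\psi=Y\cdot N$. Then
\[
f\in H^2,\qquad N,\ a_H\in H^{5/2},\qquad \nabla^2p,\ \kappa_H,\ Y,\ \psi\in H^{3/2}.
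\]
Differentiating $\nabla p=-an$ along $\Gamma_\eta$ shows that the tangential part of
$Y$ is $-\sg a$, and that the tangential trace of $\nabla^2p$ is $-a\kappa$. Hence
$\psi=f+a\kappa$ on $\Gamma_\eta$.

Consider the divergence-free field $\Xi^i=\partial_j(Y^iN^j-Y^jN^i)$. For smooth
$\varphi$, integration by parts gives
\begin{equation}\label{flux}
\int_{\Omega_\eta}\Xi\cdot\nabla\varphi
=\int_{\Gamma_\eta}\big(Y-(Y\cdot n)n\big)\cdot\nabla\varphi
=\int_{\Gamma_\eta}\varphi\,\sD a .
\end{equation}
On the other hand, expanding the derivatives gives
\[
\Xi=\nabla\psi-(N\cdot\nabla f)N+\text{terms of the form }N\,\nabla N\,\nabla^2p .
\]
Since $H^{3/2}\cdot H^{3/2}\subset H^1$, we get $\Xi-\nabla\psi\in H^1$, and so
$\Delta\psi\in L^2$. Also
$\Delta(a_H\kappa_H)=2\nabla a_H\cdot\nabla\kappa_H\in H^{3/2}\cdot H^{1/2}\subset L^2$.
Thus $\psi-a_H\kappa_H$ has Laplacian in $L^2$ and boundary value $f\in H^{3/2}$, so it
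lies in $H^2$. As $\kappa_H\nabla a_H\in H^1$, we conclude that
\[
\Xi=a_H\nabla\kappa_H+\Theta\quad\text{with }\Theta\in H^1(\Omega_\eta).
\]
Insert this in \eqref{flux}, and use Green's formula together with $\dv\Xi=0$. The
result is $\sD a=a\,\partial_n\kappa_H+\Theta\cdot n$, and $\Theta\cdot n\in H^{1/2}$.
\end{proof}

\subsection{The linear equation with frozen coefficients}
When $\sigma>0$ we call every state \emph{admissible}. When $\sigma=0$ we call a state
admissible if $\sup|a-a_0|\le\frac12\min a_0$. Let
\[
\cE=H^{k-2}(\pM)\times H^{s-5/2}(\pM),
\]
and let $\langle\cdot,\cdot\rangle$ be the $L^2$ pairing for the area measure of
$\Gamma_\eta$. For an admissible state and $U=(y,m)\in\cE$, set
\[
\|U\|_{\eta,v}^2=
\begin{cases}\langle GLy,Ly\rangle+\langle Lm,m\rangle&\text{if }\sigma=0,\\
\langle LAy,Ay\rangle+\langle GLm,Lm\rangle&\text{if }\sigma>0.\end{cases}
\]

\begin{lemma}\label{l:lin}
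The following hold for admissible states in $\cS_\rho$.

{\rm(i)} $\mu^{-1}\|U\|_\cE\le\|U\|_{\eta,v}\le\mu\|U\|_\cE$, with $\mu$ independent of
$\rho$.

{\rm(ii)} $\|U\|_{\eta_1,v_1}\le
\big[1+C_\rho(\|\eta_1-\eta_2\|_s+\|v_1-v_2\|_2)\big]\,\|U\|_{\eta_2,v_2}$.

{\rm(iii)} The system $y_t=m$, $m_t=-Ay$ generates a strongly continuous group on $\cE$
that preserves $\|\cdot\|_{\eta,v}$.

{\rm(iv)} $A:H^{k-5/2}\to H^{-1/2}$ has norm at most $C_\rho$.
\end{lemma}

\begin{proof}
The operator $L$ is symmetric, and
$\langle Lf,f\rangle=\int|\nabla f_H|^2+(\int f\,dS)^2$ is coercive on $H^{1/2}$. So
$L:H^r\to H^{r-1}$ is an isomorphism for $r=1/2$. The same holds for $r=s-1/2$ by (S3),
applied to the metric $\nabla\eta^T\nabla\eta\in H^{s-1}$. At both endpoints $L$ is
Lipschitz in $\eta\in\cU$, as one sees by subtracting two Dirichlet problems. By
interpolation, both facts hold for $1/2\le r\le s-1/2$, uniformly on $\cU$.

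If $\sigma>0$, then $G:H^r\to H^{r-2}$ is an isomorphism for $1\le r\le4$, and is
Lipschitz in $\eta$. If $\sigma=0$, then $G$ is multiplication by a function between
$\frac12\min a_0$ and $2\max a_0$, which is controlled in $H^{3/2}\subset L^\infty$ by
Lemma~\ref{l:press}. These facts give (i), (ii) and (iv).

For (iii), give $H^{1/2}$ the inner product $\langle L\cdot,\cdot\rangle$. The symmetric
form $\langle GLy_1,Ly_2\rangle$ is closed and coercive, with domain $H^1$ if $\sigma=0$
and $H^2$ if $\sigma>0$. The positive self-adjoint operator that it defines is $GL=A$.
If $\sigma=0$, then $\cE=D(A^{1/2})\times H^{1/2}$, and the squared norm is
$\|A^{1/2}y\|^2+\|m\|^2$. If $\sigma>0$, then $D(A)=H^{7/2}$, so
$\cE=D(A)\times D(A^{1/2})$, and the squared norm is $\|Ay\|^2+\|A^{1/2}m\|^2$. In both
cases (iii) follows from the spectral theorem.
\end{proof}

\section{The frozen $\tau$-problem and existence of solutions}\label{s:exist}

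Write $\cT(\eta_0)v_0=(\beta_0,0,m_0)$. Fix $\tau\in(0,1)$ and put $t_j=j\tau$. On
$[t_j,t_{j+1}]$ we solve for $(\eta,y,m)$ the system
\begin{subequations}\label{scheme}
\begin{align}
\eta_t&=v:=\cT(\eta)^{-1}(\beta_0,0,m),\label{sa}\\
y_t&=m-Kv,\label{sb}\\
m_t&=-A_jy+R_j .\label{sc}
\end{align}
\end{subequations}
Here $A_j$ and $R_j$ are $A$ and $R$ evaluated at the state $(\eta,v)(t_j)$. The initial
value is $(\eta_0,\kappa_0,m_0)$, and the unknowns are continuous across each $t_j$. We
write $U=(y,m)$ and $U_0=(\kappa_0,m_0)$.

\subsection{$\tau$-independent estimates}

\begin{proposition}\label{p:unif}
There are $T,\rho,C>0$, independent of $\tau$, such that \eqref{scheme} has a solution
on $[0,T]$. Its state $(\eta,v)$ is admissible and lies in $\cS_\rho$, and
\begin{equation}\label{lip}
y=\kappa(\eta),\qquad \|\eta_t\|_s+|y_t|_{s-5/2}+\|v_t\|_2\le C .
\end{equation}
\end{proposition}

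\begin{proof}
{\bf Step 1. One time step.}
Suppose that the state at $t_j$ is admissible, that $\eta(t_j)$ is interior to $\cU$,
and that $y(t_j)=\kappa(\eta(t_j))$. By Proposition~\ref{p:T}, the map
$(\eta,m)\mapsto(v,Kv)\in H^s\times H^{k-2}$ is Lipschitz on bounded sets. By
Proposition~\ref{p:R}, $(0,R_j)\in\cE$. Write \eqref{sb}--\eqref{sc} in Duhamel form,
using the group of Lemma~\ref{l:lin}. Picard iteration then gives a solution that is
continuous in $H^s\times\cE$. It continues as long as $\eta$ stays interior to $\cU$ and
$U$ stays bounded.

The pair $U$ is $C^1$ in $H^{s-5/2}\times H^{-1/2}$. The third component of \eqref{sa}
says that
\[
\partial_t\kappa(\eta)=\kappa'(\eta)v=m-Kv=y_t,
\]
so the identity $y=\kappa(\eta)$ persists. Proposition~\ref{p:T} with $r=2$ shows that
$v$ is $C^1$ in $H^2$, with
\begin{equation}\label{vt}
\cT(\eta)v_t+(\cT'(\eta)v)v=(0,0,m_t).
\end{equation}

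\smallskip\noindent{\bf Step 2. The uniform bound.}
Let $\rho_0=2\mu^2\|U_0\|_\cE+1$. Choose $\rho\ge\rho_0$ so that $\eta\in\cU$ and
$\|U\|_\cE\le\rho_0$ imply $\|v\|_s\le\rho$. Consider any interval $[0,t]$ on which
\begin{equation}\label{boot}
\eta\in\cU,\qquad \|U\|_\cE\le\rho_0,\qquad (\eta,v)\text{ is admissible}.
\end{equation}
Because $y=\kappa(\eta)$, the state lies in $\cS_\rho$ there. Thus
$\|(-Kv,R_j)\|_\cE\le C_\rho$ and $|m_t|_{-1/2}\le C_\rho$, and \eqref{vt} yields
\eqref{lip}.

Let $\|\cdot\|_{(j)}$ be the energy norm of the state at $t_j$. Duhamel's formula,
Lemma~\ref{l:lin} and \eqref{lip} give
\[
\|U(t')\|_{(j)}\le\|U(t_j)\|_{(j)}+C_\rho(t'-t_j)\quad(t_j\le t'\le t_{j+1}),\qquad
\|\cdot\|_{(j+1)}\le(1+C_\rho\tau)\|\cdot\|_{(j)} .
\]
Iterating these inequalities, we find
\[
\|U(t)\|_\cE\le\mu e^{C_\rho t}\big(\mu\|U_0\|_\cE+C_\rho t\big).
\]
Also $\|\eta(t)-\eta_0\|_s\le\rho t$. If $\sigma=0$, Lemma~\ref{l:press}(iii) gives
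$\sup|a(t)-a_0|\le C_\rho t$. Hence, for $t\le T$ with $T$ small and independent of
$\tau$, all three conditions in \eqref{boot} hold strictly. By continuity, the solution
extends to $[0,T]$.
\end{proof}

\subsection{The limit as $\tau\to0$}
Let $W_j$ be the value of $W$ at time $t_j$. Then $R_j=W_j+A_jy(t_j)$. Subtracting
\eqref{key} from \eqref{vt}, we obtain on $(t_j,t_{j+1})$
\begin{equation}\label{consist}
\cT(\eta)\big(v_t-F(\eta,v)\big)
=\big(0,\ 0,\ W_j-W(\eta,v)-A_j(y-y(t_j))\big).
\end{equation}
The map $W$ is uniformly continuous on the compact set $\cS_\rho$. So \eqref{lip} implies
that $W_j-W\to0$ in $H^{-1/2}$, uniformly in $t$, as $\tau\to0$. The difference
$y-y(t_j)$ is $O(\tau)$ in $H^{1/2}$ and bounded in $H^{k-2}$, so it tends to zero in
$H^{k-5/2}$. By Lemma~\ref{l:lin}(iv), the right side of \eqref{consist} tends to zero in
$Y^2$. Proposition~\ref{p:T} now gives
\[
v_t-F(\eta,v)\to0\quad\text{in }L^\infty(0,T;H^2).
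\]

\begin{proof}[Proof of Theorem \ref{thm3}]
By \eqref{lip} and the Arzel\`a--Ascoli theorem, a subsequence of the states converges
uniformly in $H^2\times H^2$ to a curve $(\eta,v)$ in $\cS_\rho$. Since $F$ is continuous,
the limit satisfies
\[
\eta_t=v,\qquad v_t=F(\eta,v)=-\nabla_\eta q,\qquad q|_{\pM}=\sigma\kappa(\eta).
\]
It is admissible, since for $\sigma=0$ the functions $a=F\cdot n$ converge uniformly. By
\eqref{press},
\[
\partial_t\dv_\eta v=\dv_\eta F-\tr(\nabla_\eta v)^2=0,
\]
so $\dv_\eta v=0$. Thus $(\eta,v,q)$ solves \eqref{lag}. Lemmas~\ref{l:geom} and
\ref{l:press} bound $\Gamma(t)$ in $H^k$ and $p$ in $H^\ell$, and (S2) bounds $u$ in $H^s$.

It remains to check \eqref{timeder}, so let $\sigma>0$. We have $q\in H^4$ and
$v_t\in H^3$. Hence
\[
\kappa_t=\kappa'(\eta)v\in H^2,\qquad
\kappa_{tt}=\kappa'(\eta)v_t+\kappa''(\eta)[v,v]\in H^{1/2}.
\]
Take difference quotients in time of the Dirichlet problem
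$\Delta_\eta q=-\tr(\nabla_\eta v)^2$, $q|_{\pM}=\sigma\kappa$, written in divergence form.
Its coefficients have one time derivative in $H^{7/2}$ and two in $H^2$. The first quotient
gives $q_t\in H^{5/2}$, and so $v_{tt}\in H^{3/2}$. The second gives $q_{tt}\in H^1$, and so
$v_{ttt}\in L^2$. Each of these bounds comes from a linear elliptic estimate with
$\eta\in\cU$, so it is polynomial in $\rho$. Finally, we may take
$\rho\le C(1+\|u_0\|_{H^{4.5}})$ with $C$ depending only on $\Omega$ and $\sigma$.
\end{proof}

This proves the existence statements of Theorems~\ref{thm1} and \ref{thm2}.

\section{Uniqueness of solutions}\label{s:uniq}

Let $(\eta,q)$ be the solution just constructed, and mark its Eulerian quantities with a
tilde. Let $(u,p,\Omega(t))$ be another solution with the same data, in the class of
Theorem~\ref{thm1} or \ref{thm2}. By continuity it suffices to show that if the two agree up
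to a time $t_0<T$, then they agree slightly longer. For $t$ near $t_0$, both surfaces are
graphs, $z=h(t,x)$ and $z=\tilde h(t,x)$, and they are $C^1$-close to $\Gamma(t_0)$. Put
\[
\delta=h-\tilde h,\qquad \phi=z-\tilde h(t,x).
\]
Below, integrals are taken at time $t$, and $\Omega,\Gamma$ stand for $\Omega(t),\Gamma(t)$.

\subsection{The relative kinetic energy}
Let $E$ be a linear Sobolev extension operator for $M$. For $t$ near $t_0$, the map $E\eta$
embeds a neighborhood of $\overline M$. Extend $\tilde u$ and $\tilde p$ to a neighborhood of
the closure of $\Omega(t_0)$ by
\[
\tilde u=(E\eta_t)\circ(E\eta)^{-1},\qquad \tilde p=(Eq)\circ(E\eta)^{-1}.
\]
Let $D=\partial_t+\tilde u\cdot\nabla$. The residual $\omega=D\tilde u+\nabla\tilde p$ is bounded
in $H^2\subset C^{1/2}$ and vanishes in $\tilde\Omega$. So $|\omega|^2\le C|\delta(x)|$ on
$\Omega\setminus\tilde\Omega$. The difference $w=u-\tilde u$ satisfies
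\[
w_t+u\cdot\nabla w+\nabla(p-\tilde p)=-w\cdot\nabla\tilde u-\omega\quad\text{in }\Omega .
\]
Its divergence vanishes in $\Omega\cap\tilde\Omega$. On $\Omega\setminus\tilde\Omega$ we have
$|(p-\tilde p)\dv w|\le C|\delta(x)|$. For $\sigma=0$, this holds because $p$ and $\tilde p$ are
Lipschitz and vanish on their own surfaces. For $\sigma>0$, it holds because $\dv\tilde u$ is
Lipschitz and vanishes on $\tilde\Gamma$. Since $\Omega\setminus\tilde\Omega$ has thickness at
most $|\delta(x)|$, it follows that
\begin{equation}\label{u1}
\frac d{dt}\,\frac12\int_\Omega|w|^2
=-\int_\Gamma(p-\tilde p)\,w\cdot n+O\big(\|w\|_{L^2}^2+|\delta|_0^2\big).
\end{equation}

Next, let $\Psi$ be a Lipschitz function near $\tilde\Gamma$ such that $\Psi/\phi$ lies between
two positive constants and $|D\Psi|\le C|\phi|$. Then
$V_\Psi=\int(1_\Omega-1_{\tilde\Omega})\Psi$ is comparable to $|\delta|_0^2$. The transport
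formula gives
\begin{equation}\label{u2}
\frac{dV_\Psi}{dt}=\int_\Gamma\Psi\,w\cdot n
+\int(1_\Omega-1_{\tilde\Omega})(D\Psi+\Psi\dv\tilde u)
=\int_\Gamma\Psi\,w\cdot n+O(|\delta|_0^2).
\end{equation}

\subsection{The case $\sigma=0$}
Take $\Psi=-\tilde p$. The Taylor sign condition makes $\Psi$ comparable to $\phi$. By
Lemma~\ref{l:press}(iii), $q_t$ is bounded in $H^3\subset C^1$. So
$D\tilde p=(Eq_t)\circ(E\eta)^{-1}$ is Lipschitz, and it vanishes on $\tilde\Gamma$. Thus
\eqref{u2} applies. Since $p=0$ on $\Gamma$, the boundary integrals in \eqref{u1} and \eqref{u2}
cancel. Gronwall's inequality gives $w=0$ and $\delta=0$.

\subsection{The case $\sigma>0$}
Now $\tilde h$ is bounded in $C^4$, and $\tilde u$, $\tilde p$, $\tilde h_t$ are bounded in $C^2$.
Let $\xi=\nabla\phi/|\nabla\phi|$ and
\[
I=\int_\Gamma(1-\xi\cdot n)=\frac12\int_\Gamma|n-\xi|^2 .
\]
This quantity is comparable to $|\partial\delta|_0^2$. Let $S_{ij}=\partial_j\tilde u_i$. The first
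variation of area and the transport formula for the flux of $\xi$ give
\[
\frac{dI}{dt}=\int_\Gamma(\kappa-\dv\xi)\,w\cdot n
+\int_\Gamma\big[(\tr S)(1-\xi\cdot n)-n\cdot Sn+n\cdot S\xi-D\xi\cdot n\big].
\]
Here we used that $\partial_j(\tilde u^i\xi^j-\xi^i\tilde u^j)$ has no flux through $\Gamma$.

The function $D\phi$ is bounded in $C^2$ and vanishes on $\tilde\Gamma$. Therefore
\[
D\xi=-S^T\xi+(\xi\cdot S\xi)\xi+e,\qquad
e=(\mathrm{Id}-\xi\otimes\xi)\frac{\nabla D\phi}{|\nabla\phi|},
\]
with $e\cdot\xi=0$ and $|e|\le C|\phi|$. The bracket above then equals
\[
(\tr S+\xi\cdot S\xi)(1-\xi\cdot n)-(n-\xi)\cdot S(n-\xi)-e\cdot(n-\xi),
\]
and its integral is $O(|\delta|_1^2)$. Adding \eqref{u1} and \eqref{u2} with $\Psi=\phi$, and using
$p=\sigma\kappa$ on $\Gamma$, we get
\[
\frac d{dt}\Big(\frac12\int_\Omega|w|^2+\sigma I+V_\phi\Big)
=\int_\Gamma\psi\,w\cdot n+O\big(\|w\|_{L^2}^2+|\delta|_1^2\big),
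\]
where $\psi=\tilde p-\sigma\dv\xi+\phi$.

The function $\psi$ is bounded in $C^2$ and vanishes on $\tilde\Gamma$. So
$\psi_*(x,z)=\chi(z)\psi(x,h(x))$ has $H^1(\Omega)$ norm at most $C|\delta|_1$. Also
$\|\dv w\|_{L^2}\le C|\delta|_0$. Hence
\[
\Big|\int_\Gamma\psi\,w\cdot n\Big|
=\Big|\int_\Omega\big(\nabla\psi_*\cdot w+\psi_*\dv w\big)\Big|
\le C\big(\|w\|_{L^2}^2+|\delta|_1^2\big).
\]
Gronwall's inequality again gives $w=0$ and $\delta=0$.

In both cases \eqref{press} then gives $p=\tilde p$. This completes the proofs of
Theorems~\ref{thm1} and \ref{thm2}. \qed

\end{document}
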